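# A Short Proof of Polynomial Solvability for Proportionate Flow Shops with a Fixed Number of Batching Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertrich, Weiß, Ackermann, Heydrich and Krumke (2020) proved that the makespan and the total completion time in a proportionate flow shop of batching machines with release dates can be minimized in polynomial time for every fixed number $m$ of machines. We give a simpler proof. Schedules are built one greedy batch at a time, and a single induction shows that such schedules dominate all others. An optimal schedule is then a shortest path in an acyclic graph with at most $m+1$ arcs leaving each node. The proof covers the same objective functions and lowers the exponent of the running time from $m^2+4m+1$ to $(m+1)(m+4)/2$. It also yields their results for equal release dates.

## 1 Introduction

Some production lines, such as those for individualized drugs, consist of machines that treat several orders at once. The planner must then decide at every machine whether to start now or to wait for further orders.

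In the model, jobs $J_1,\dots,J_n$ with release dates $r_j\ge 0$ pass through machines $M_1,\dots,M_m$ in this order, where $m\geq 2$. Machine $M_i$ processes one *batch* at a time. A batch holds at most $b_i$ jobs and takes time $p_i$, whatever its contents. It can start only when all its jobs have left $M_{i-1}$, or have been released if $i=1$. This is a *proportionate flow shop of batching machines* (PFB). In a *permutation schedule*, all machines complete the jobs in one common order, with ties allowed.

Let $C_j$ be the time at which $J_j$ leaves $M_m$. A *regular sum or bottleneck objective* has the form

$$f=\bigoplus_{j=1}^n f_j(C_j),\qquad \bigoplus\in\Big\{\sum,\ \max\Big\},$$

with every $f_j$ nondecreasing. The main examples are the makespan $C_{\max}$ and the total completion time $\sum C_j$. Given weights $w_j\geq 0$ and due dates $d_j$, further examples are $\sum w_jC_j$, the maximum lateness $L_{\max}=\max_j(C_j-d_j)$, the total tardiness $\sum T_j=\sum\max\{C_j-d_j,0\}$, and the total weight $\sum w_jU_j$ of the jobs with $C_j>d_j$. In three-field notation the problem is

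$$Fm\mid r_j,\ p_{ij}=p_i,\ p\text{-batch},\ b_i\mid f.$$

Throughout, $m$ is fixed and the input lists the jobs individually. Arithmetic operations, comparisons and evaluations of $f_j$ take unit time.

**Example 1.** Let $m=2$, $p_1=2$, $p_2=3$, $b_1=b_2=2$ and $(r_1,\dots,r_4)=(0,1,2,3)$. The following schedule is feasible and has makespan 11.

| Batch | on $M_1$ | on $M_2$ |
|---|---|---|
| $\{J_1\}$ | $[0,2]$ | $[2,5]$ |
| $\{J_2,J_3\}$ | $[2,4]$ | $[5,8]$ |
| $\{J_4\}$ | $[4,6]$ | $[8,11]$ |

Waiting until time 1 and using the batches $\{J_1,J_2\}$ and $\{J_3,J_4\}$ on both machines gives makespan 9.

Section 2 defines greedy schedules and proves that they suffice. Section 3 finds the best one, which completes the proof of the main theorem. Section 4 treats equal release dates, and Section 5 concludes.

### 1.1 Literature

Polynomial algorithms for two machines were given by Ahmadi et al. (1992), Sung and Yoon (1997), and Sung and Kim (2003). Sung et al. (2000) obtained structural results and heuristics for more machines.

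The closest work is that of Hertrich et al. (2020); see also the thesis of Hertrich (2018). They solve the problem for every fixed $m$, and we know of no later simplification. Their dynamic program inserts one job at a time on all machines. Because later jobs may still join a batch, it must guess when each batch ends and record how full it is. The proof therefore needs a normal form that limits the guesses, and a verification of the recurrence in both directions. A separate rearrangement argument fixes the job order. Together these take six lemmas.

Several of our ingredients are known.

- The count of possible completion times in Lemma 4 is the idea of Baptiste (2000), as extended to flow shops by Hertrich et al.
- Hertrich et al. point out in their conclusions that a starting batch may as well take as many waiting jobs as it can, and that their algorithm cannot exploit this. Our algorithm is built on this observation. Comparing schedules by numbers of processed jobs also appears in their rearrangement argument.
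- Describing a schedule by a sequence of events, each timed as early as possible, is standard for timed Petri nets (Carlier and Chrétienne 1988). Abdeddaïm and Maler (2001) solve job shops by shortest paths in timed automata.
- In Section 4, the exchange argument and the idea of accepting or rejecting jobs in due date order are classical (for the latter see Lawler and Moore 1969). Both are used by Hertrich et al.

No result from these papers is assumed below.

### 1.2 Our results

We insert one batch at a time. A batch is final once it is formed, so its completion time is computed and need not be guessed. The new point is the order of insertion: batches are sorted by completion time plus the processing time still ahead of them. In this order, a job count and one time per machine are all that must be remembered. The resulting induction (Lemma 2) replaces both the rearrangement argument and the normal form, and the dynamic program becomes an ordinary shortest path computation.

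The table lists the exponents of $n$ in the running times. For every $m\ge2$, ours are at most the earlier ones.

| Problem | Hertrich et al. (2020) | This paper |
|---|---|---|
| $r_j$, given job order, any regular sum or bottleneck objective | $m^2+4m+1$ | $(m+1)(m+4)/2$ (Theorem 5) |
| $r_j$, $\sum C_j$ | $m^2+4m+1$ | $(m+1)(m+4)/2$ (Corollary 6) |
| $r_j$, $C_{\max}$ | $m^2+2m-2$ | $(m+1)(m+2)/2$ (Corollary 7) |
| $r_j=0$; $\sum w_jC_j$, $L_{\max}$, $\sum T_j$ | $m^2+2m-2$ | $m(m+3)/2$ (Theorem 8) |
| $r_j=0$; $\sum w_jU_j$ | $m^2+2m-1$ | $m(m+3)/2+2$ (Theorem 9) |

## 2 Optimality of Greedy Schedules

Assume $r_1\le\dots\le r_n$ and put $r_0=0$. We regard the release of $J_j$ as a batch $\{J_j\}$ that ends at time $r_j$ on an auxiliary machine $M_0$.

A *state* is a vector $(a_0,\dots,a_m,t_1,\dots,t_m)$, and we write $t_0=r_{a_0}$. It records that $J_1,\dots,J_{a_i}$ have been scheduled on $M_i$ and that the last of them ends there at time $t_i$. The *initial* state is the zero vector, and a state is *final* if $a_m=n$. There are $m+1$ *steps*.

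- **Step $0$** is applicable if $a_0<n$. It increases $a_0$ by one.
- **Step $i$**, for $1\le i\le m$, is applicable if $a_i<a_{i-1}$. It replaces $a_i$ and $t_i$ by
$$a_i'=\min\{a_i+b_i,\ a_{i-1}\},\qquad t_i'=\max\{t_i,\ t_{i-1}\}+p_i, \tag{1}$$
and schedules $J_{a_i+1},\dots,J_{a_i'}$ as a batch on $M_i$ ending at time $t_i'$.

A sequence of applicable steps from the initial state to a final state produces a *greedy schedule*. Along such a sequence we have $n\ge a_0\ge\dots\ge a_m$, and no $t_i$ decreases. Hence $J_1,\dots,J_{a_i}$ have always left $M_i$ by time $t_i$. A batch formed by (1) therefore starts when its machine is free and its at most $b_i$ jobs have arrived. So every greedy schedule is a feasible permutation schedule with order $J_1,\dots,J_n$.

For any schedule $S$, let $C_{[j]}(S)$ be the $j$-th smallest of $C_1(S),\dots,C_n(S)$.

**Lemma 2.** *For every feasible schedule $S$ there is a greedy schedule $G$ with $C_j(G)\le C_{[j]}(S)$ for all $j$.*

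*Proof.* Let $q_i=p_{i+1}+\dots+p_m$. To each batch of $S$ that ends at time $c$ on $M_i$, $0\le i\le m$, give the *key* $c+q_i$. List all batches by nondecreasing key. Break ties in favour of the smaller machine index, and within a machine by processing order (job index on $M_0$). The batches of each machine then appear in processing order. A batch starting at time $s$ on $M_i$, $i\geq 1$, has key $s+p_i+q_i=s+q_{i-1}$. Consequently:

$(*)$ *A batch on $M_{i-1}$ is listed before a batch $B$ on $M_i$ if and only if it ends no later than $B$ starts.*

Begin in the initial state and read the list. For each batch on $M_i$, perform step $i$ if it is applicable, and otherwise do nothing. Let $N_i$ be the number of jobs in the batches of $M_i$ read so far. Let $E_i$ be the time at which the last of these batches ends in $S$, or $0$ if there is none. We claim that at all times

$$a_i\ge N_i\quad\text{and}\quad t_i\le E_i\qquad(0\le i\le m). \tag{2}$$

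For $i=0$ both relations are equalities. For $i\geq 1$ they hold initially, and the quantities in them change only when a batch on $M_i$ is read. So let the next batch $B$ start at time $s$ on $M_i$.

Every job in $B$ or in an earlier batch on $M_i$ has left $M_{i-1}$ by time $s$. By $(*)$, its batch on $M_{i-1}$ has been read. Thus $N_i+|B|\le N_{i-1}\le a_{i-1}$. Also $N_i+|B|\le a_i+b_i$. Whether or not step $i$ is applicable, the new value of $a_i$ is $\min\{a_i+b_i,a_{i-1}\}$, and this is at least $N_i+|B|$.

Next, $t_{i-1}\le E_{i-1}\le s$ by $(*)$, and $t_i\le E_i\le s$ because batches on $M_i$ do not overlap. So the new value of $t_i$ is at most $s+p_i$, the end of $B$. This proves (2).

Now consider the first moment at which $N_m\ge j$. Then $E_m=C_{[j]}(S)$, so (2) gives $a_m\ge j$ and $t_m\le C_{[j]}(S)$. Hence our steps have completed $J_j$ by time $C_{[j]}(S)$. The case $j=n$ shows that they reach a final state. ∎

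**Example 3.** For the schedule tabulated in Example 1, the keys are $5,6,7,8$ on $M_0$, then $5,7,9$ on $M_1$, and $5,8,11$ on $M_2$. The resulting steps $0,1,2,0,0,1,0,2,1,2$ reproduce the schedule. Sorting by start times or by completion times would not work. Either order lists the batch $[4,6]$ of $M_1$ before the batch $[5,8]$ of $M_2$, and (1) would then make the latter wait until time 6.

## 3 Shortest Paths for a Given Job Order

Call a state *reachable* if applicable steps lead to it from the initial state. We first count these states.

**Lemma 4.** *Over all reachable states, $t_i$ takes at most $(n+1)^{i+1}$ values. Hence there are at most $(n+1)^{(m^2+5m+2)/2}$ reachable states.*

*Proof.* Let $V_i$ be the set of these values, so $|V_0|\le n+1$. For $i\ge1$ we always have $t_i=v+\lambda p_i$ with $v\in V_{i-1}$ and an integer $0\le\lambda\le a_i$. This is true initially, with $v=\lambda=0$. Step $i$ preserves it, since it increases $a_i$ and sets $t_i$ to either $t_i+p_i$ or $t_{i-1}+p_i$. Therefore

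$$|V_i|\le(n+1)\,|V_{i-1}|. \tag{3}$$

Each $a_i$ takes at most $n+1$ values, and $m+1+\sum_{i=1}^m(i+1)=(m^2+5m+2)/2$. ∎

The reachable states and the steps between them form a directed graph. It is acyclic, because every step increases $a_0+\dots+a_m$. Give an arc belonging to step $m$ the cost

$$\bigoplus_{j=a_m+1}^{a_m'}f_j(t_m').$$

Give all other arcs the neutral cost, which is $0$ for a sum and $-\infty$ for a maximum. The costs along a path from the initial state to a final state, combined by $\oplus$, give the objective value of its greedy schedule. Since $\oplus$ is nondecreasing in each argument, the usual shortest path recursion finds the best greedy schedule.

> **Algorithm 1**
>
> 1. Label the initial state with the neutral cost.
> 2. Generate the reachable states in order of increasing $a_0+\dots+a_m$. Label each state $y$ with $g(y)=\min\{g(x)\oplus\operatorname{cost}(x,y)\}$, taken over all arcs $(x,y)$.
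> 3. Trace back a path from a final state of least label and return its schedule.

**Theorem 5.** *Let $m$ be fixed. For a PFB with release dates, a regular sum or bottleneck objective and a given job order, a best permutation schedule with that order can be found in time $O(n^{(m+1)(m+4)/2})$.*

*Proof.* Number the jobs in the given order. In a permutation schedule with this order, $J_j$ starts no earlier than $J_1,\dots,J_{j-1}$. Replacing $r_j$ by $\max\{r_1,\dots,r_j\}$ thus leaves the set of these schedules unchanged, and we may assume $r_1\le\dots\le r_n$.

Every such schedule $S$ has $C_{[j]}(S)=C_j(S)$. By Lemma 2 and the monotonicity of the $f_j$, some greedy schedule is at least as good as $S$. Greedy schedules are themselves feasible permutation schedules with the given order, so Algorithm 1 returns a best one.

At most $m+1$ arcs leave each state. For each arc, computing the cost takes time $O(n)$, and looking up the new state in a balanced search tree takes time $O(\log n)$. So the algorithm spends time $O(n)$ per state, and Lemma 4 gives the bound. ∎

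**Corollary 6.** *For fixed $m$, the makespan and the total completion time of a PFB with release dates can be minimized in time $O(n^{(m+1)(m+4)/2})$.*

*Proof.* Number the jobs by release date. Both objectives are nondecreasing functions of $C_{[1]},\dots,C_{[n]}$. By Lemma 2, the best greedy schedule is therefore optimal among all feasible schedules, and Algorithm 1 finds it. ∎

### 3.1 A better bound for the makespan

**Corollary 7.** *For fixed $m$, the makespan of a PFB with release dates can be minimized in time $O(n^{(m+1)(m+2)/2})$.*

*Proof.* The makespan of a greedy schedule is its final value of $t_m$. This coordinate affects neither the other coordinates nor which steps are applicable, and $t_m'$ is nondecreasing in $t_m$. Among states that differ only in $t_m$, it therefore suffices to keep the one with the least $t_m$. This removes the factor $(n+1)^{m+1}$ from the count in Lemma 4. At most $(n+1)^{m(m+3)/2}$ states remain, each handled in time $O(n)$. ∎

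## 4 Equal Release Dates

Let all release dates be $0$. Then Lemma 2 holds for every numbering of the jobs.

There are also fewer states. In the proof of Lemma 2, all batches on $M_0$ now have the least possible key $q_0$, so they come first in the list. We may thus begin with $a_0=n$. Then $V_0=\{0\}$, and (3) gives $|V_i|\le(n+1)^i$. Moreover, $t_1=\lceil a_1/b_1\rceil p_1$ is determined by $a_1$. The number of reachable states is therefore at most

$$(n+1)^{m}\prod_{i=2}^m(n+1)^i=(n+1)^{m(m+3)/2-1}. \tag{4}$$

**Theorem 8.** *For fixed $m$ and all $r_j=0$, each of $\sum w_jC_j$, $L_{\max}$ and $\sum T_j$ can be minimized in time $O(n^{m(m+3)/2})$.*

*Proof.* Number the jobs by nonincreasing weight for the first objective, and by nondecreasing due date for the other two. For $j<k$ and $x\le y$ we then have

$$f_j(x)\oplus f_k(y)\le f_j(y)\oplus f_k(x).$$

For $\sum w_jC_j$, the right side exceeds the left by $(w_j-w_k)(y-x)\geq 0$. For $L_{\max}$, both terms on the left are at most $y-d_j$. For $\sum T_j$, the difference $f_j(y)-f_j(x)$ is the length of $[x,y]\cap[d_j,\infty)$, which does not increase with $d_j$.

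Sorting a vector of completion times by swapping inverted pairs therefore does not increase $f$. By Lemma 2, some greedy schedule is optimal. Algorithm 1 finds it, in the stated time by (4). ∎

**Theorem 9.** *For fixed $m$ and all $r_j=0$, the objective $\sum w_jU_j$ can be minimized in time $O(n^{m(m+3)/2+2})$.*

*Proof.* Number the jobs by nondecreasing due date. As the jobs are interchangeable on the machines, we read a greedy schedule as a schedule of $n$ *positions*, to which jobs can be assigned freely.

Extend the state by two counters, both initially $0$: the number $e$ of jobs decided and the number $h$ of jobs accepted. Steps $1,\dots,m$ now cost nothing. For $e<n$ we add two further steps.

- *Reject* $J_{e+1}$: pay $w_{e+1}$ and increase $e$ by one.
- *Accept* $J_{e+1}$, applicable if $h<a_m$ and $t_m\le d_{e+1}$: assign the job to position $h+1$ at no cost, and increase $e$ and $h$ by one.

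A state is now final if $a_m=e=n$. An accepted job is on time, since its position is complete by time $t_m$. Putting the rejected jobs into the unused positions thus turns each path to a final state into a schedule whose objective value is at most the cost of the path.

Conversely, let $S$ be optimal, and let $j_1<j_2<\cdots$ be the indices of its on-time jobs. The first $\ell$ of these jobs are complete by time $d_{j_\ell}$, so $C_{[\ell]}(S)\le d_{j_\ell}$. Take the steps given by Lemma 2. Directly after the step that completes position $\ell$ on $M_m$, we have $a_m\geq\ell$ and $t_m\le d_{j_\ell}$. At that point, for $\ell=1,2,\dots$ in turn, reject the undecided jobs with index below $j_\ell$ and accept $J_{j_\ell}$. Reject all remaining jobs at the end. The cost of this path is the objective value of $S$.

A cheapest path therefore gives an optimal schedule. The graph is still acyclic, and the counters multiply (4) by at most $(n+1)^2$. Time $O(n)$ per state gives the bound. ∎

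## 5 Conclusions and Future Work

Polynomial solvability for a fixed number of machines follows from two facts: greedy schedules dominate all others (Lemma 2), and they pass through only polynomially many states (Lemma 4). The same two facts give the results for equal release dates.

For two machines, specialized methods such as the $O(n^2)$ makespan algorithm of Sung and Yoon (1997) remain faster. Our exponent is still quadratic in $m$, because the $m$ times in a state are counted independently, and it would be interesting to know whether time $n^{O(m)}$ is possible. We also do not settle the question of Hertrich et al. about the complexity when $m$ is part of the input.
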